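# Discharge law in the phase-field model of a lithium-ion battery with arbitrary electrode microstructure

Claude

*Autonomous unpublished manuscript*

## Abstract

An analytical theory is developed for the 3D phase-field model of a whole lithium-ion cell introduced by L'vov, Tikhonchev and Sibatov. The theory admits any shape, size distribution and connectivity of phase-separating particles, and initial states far from equilibrium. Transport is reduced exactly to one equation in a resistance coordinate, and the deviation from local equilibrium is bounded by the dissipated free energy. We obtain a 1D model with an explicit error estimate, together with upper and lower bounds on the discharge time of the 3D model itself. Nonconvexity of the free energy shifts the driving force in these bounds by the spinodal gap, about 20 mV for the original parameters. For coarse particles, strong driving and an electrolyte that stores little lithium, the bounds merge into a closed formula. This proves the reaction-zone law and extends it to arbitrary microstructure. The discharge time grows as the square of the electrode thickness. Hence, the thickness-independent current and the proportional discharge time inferred earlier from simulation cannot persist in thick electrodes.

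## 1. Introduction

Thick porous electrodes raise the energy density of lithium-ion batteries (LIBs) at the expense of their rate capability. The dependence of the discharge time on thickness and microstructure is therefore a basic output of any LIB model. It is usually calculated with the pseudo-two-dimensional (P2D) model,<sup>1</sup> which replaces the electrode by an averaged medium. For phase-separating materials this averaging is delicate, because the particles switch one at a time and the potential shows hysteresis even at vanishing current.<sup>2</sup>

L'vov *et al.*<sup>3</sup> avoided averaging by describing the anode, separator and cathode with a single Cahn-Hilliard (CH) equation with space-dependent coefficients. They simulated two cell sizes at constant overpotential. They found an almost constant current that depends linearly on the driving force and weakly on the electrode size. They described the front motion as non-diffusive and expected the discharge time to be proportional to the thickness.

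Tiedemann and Newman<sup>4</sup> proposed the reaction-zone model, in which a sharp front leaves behind a growing ohmic resistance. Wang and Tang<sup>5</sup> developed an analytical model of this type for cells limited by the electrolyte and tested it against P2D simulations. In these works the sharp front and the averaged medium are assumptions.

Ferguson and Bazant<sup>6</sup> combined phase-field thermodynamics with porous electrode theory by formal volume averaging and obtained narrow reaction fronts numerically. Yu *et al.*<sup>7</sup> simulated CH dynamics in a complex 3D cathode microstructure by the smoothed boundary method.

Mathematical results concern more special situations. Heida *et al.*<sup>8</sup> homogenized a periodic phase-separating electrode and arrived at coupled diffusion and Allen-Cahn equations. Liero and Reichelt<sup>9</sup> and, with convergence rates, Chakrabortty<sup>10</sup> homogenized the CH equation in periodic media when the phase boundary is much wider than the period. Bellettini *et al.*<sup>11</sup> derived the Stefan problem from the homogeneous 1D CH equation for energetically prepared initial data.

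Thus, the available discharge laws are either computed for particular samples or based on a postulated front. To our knowledge, none has been derived with error bounds from a particle-resolved phase-field model of the whole cell.

In this study, we derive such a law for the model of Ref. 3. We assume neither periodicity, nor convexity of the free energy, nor prepared initial data. The main results are the error estimate Eq.16, the bounds Eq.19 and Eq.21, and the closed formula Eq.23. No simulations are used.

## 2. Phase-Field Model and Transport in the Resistance Coordinate

Let us consider the supercell $D$ with $0<x<L$, periodic in $y$ and $z$ with period $H\le L$. Its cross-section is $S=H^2$ and its volume is $|D|=SL$. The anode is on the left. As in Ref. 3, discharging means transfer of lithium to the anode. The dimensionless model reads

$$\frac{\partial c}{\partial t}=\nabla\cdot(M\nabla\mu),\qquad \mu=f(\mathbf r,c)-\nabla^2c, \tag{1}$$

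$$f=U(\mathbf r)+\Omega(\mathbf r)(1-2c)+\frac T2\left[\ln\frac{\rho c}{1-c}+\frac{1-\rho}{1-(1-\rho)c}\right]. \tag{2}$$

Here $\Omega$ is the interaction parameter, $T$ is the temperature, and $\rho$ is the ratio of atomic volumes. The field $U$, denoted by $\Delta\tilde\mu$ in Ref. 3, includes the overpotential. It equals $U_a$, $U_c$ and $U_e$ in the anode material, cathode material and electrolyte, and $V=U_c-U_a$ is the driving force. The free boundary conditions at the collectors $x=0,L$ are understood as $\partial_xc=\partial_x\mu=0$.

We allow $M$, $U$ and $\Omega$ to be arbitrary smooth functions with $0<M_0\le M\le M_1$. The electrolyte does not decompose, so $f$ is strictly increasing in $c$ in the separator. The initial field $c_0\in H^1(D)$ is bounded away from 0 and 1.

All estimates hold for every finite-energy solution in the class usual for logarithmic free energies.<sup>12</sup> This means that $0<c<1$, $c$ is continuous in time in $L^2$, $c\in L^2(0,t;H^2)$, $\mu\in L^2(0,t;H^1)$, and

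$$F[c(t)]+\int_0^t\!\!\int_DM|\nabla\mu|^2\le F[c_0],\qquad F[c]=\int_D\left(g+\tfrac12|\nabla c|^2\right),\quad \partial_cg=f. \tag{3}$$

The total dissipation is thus at most $\mathcal E=F[c_0]-\inf F$. By the thick-electrode limit we mean $L\to\infty$ at fixed $H$, with fixed bounds on the coefficients, on the range of $c_0$ and on the mean of $|\nabla c_0|^2$. In this limit $\mathcal E=O(L)$.

The percolative transport is taken into account by the solution of the linear problem $\nabla\cdot(M\nabla\phi)=0$ with $\phi=0$ at $x=0$ and $\phi=R$ at $x=L$. We choose $R$ so that the total flux is unity. Then $R$ is the resistance of the cell, and $L/(SM_1)\le R\le L/(SM_0)$. We call $s=\phi(\mathbf r)$ the resistance coordinate. The same coordinate is used to project diffusion in reaction rate theory.<sup>13</sup> Its level sets have zero volume by unique continuation.<sup>14</sup>

Testing the equation for $\phi$ with a primitive of a function $G$, evaluated at $\phi$, gives

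$$\int_DG(\phi)M|\nabla\phi|^2=\int_0^RG(s)\,ds. \tag{4}$$

For $v\in H^1(D)$ we define the flux-weighted average $\bar v(s)$ by the first of the relations

$$\int_0^R\bar vG\,ds=\int_DvG(\phi)M|\nabla\phi|^2,\qquad \int_0^R\bar v'G\,ds=\int_DG(\phi)M\nabla\phi\cdot\nabla v. \tag{5}$$

The second follows by inserting $G'$ in the first and integrating by parts, first for $G$ of compact support and then by density. For any interval $I$, the Cauchy-Schwarz inequality and Eq.4 yield

$$\int_I\bar v^2ds\le\int_{\phi\in I}v^2M|\nabla\phi|^2,\qquad \int_I\bar v'^2ds\le\int_{\phi\in I}M|\nabla v|^2. \tag{6}$$

It is proved in the Supplementary Material that

$$\int_D|v-\bar v(\phi)|^2\le P\int_DM|\nabla v|^2,\qquad P\le CH^2/M_0, \tag{7}$$

where $C$ depends only on $M_1/M_0$, and not on $L$ or the microstructure.

Let us introduce the transferred amount of lithium and, following Duvaut's treatment of the Stefan problem,<sup>15</sup> the time integral of the potential:

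$$J(s,t)=\int_{\phi<s}(c-c_0),\qquad W(s,t)=\int_0^t\bar\mu(s,t')\,dt'.$$

Mass conservation gives $J(0,t)=J(R,t)=0$. Testing Eq.1 with $G(\phi)$ and using Eq.5, we find $\int G'J\,ds=\int G'\partial_sW\,ds$ for all smooth $G$. Therefore,

$$\partial_sW=J,\qquad \partial_tJ=\partial_s\bar\mu. \tag{8}$$

This form of Ohm's law is exact for every microstructure.

## 3. The Influence of Spinodal Hysteresis on Local Equilibrium

Let us relate the concentration to $\bar\mu$. We choose a continuous reference potential $\beta(\mathbf r,c)$, a bounded function $k(\mathbf r)$ and a number $\omega\ge0$ such that

$$|f-\beta|\le\omega,\qquad \beta+kc\ \text{ is nondecreasing in }c,\qquad \int_D|\nabla v|^2\ge\int_Dkv^2\quad\text{for all }v\in H^1(D). \tag{9}$$

In the separator, $\beta+kc$ is required to be strictly increasing.

Such a choice always exists with $k=0$. Indeed, $\partial_cf$ is strictly convex in $c$, so $f$ has at most one van der Waals loop. We replace this loop by a horizontal segment midway between its maximum and minimum. Then $2\omega$ is the largest spinodal gap in the cell. It is attained where $\Omega$ is largest and does not depend on the overpotential.

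For the parameters of Ref. 3 ($\Omega\le1$, $T=0.56$, $\rho=0.3$), the spinodal points are $c=0.19$ and $0.73$. Eq.2 gives $f-U=0.103$ and $-0.118$ at these points. Hence $2\omega\approx0.22$, which is about 20 mV at 300 K.

The choice $\beta=f$, $k=-\min_c\partial_cf$, $\omega=0$ is admissible whenever the operator $-\nabla^2+\min_c\partial_cf$ is nonnegative. This covers solid solutions, and also particles so small and well separated that the gradient energy suppresses decomposition (cf. Ref. 16).

The reference state $b_\lambda(\mathbf r)$ at a constant potential $\lambda$ is defined by

$$\beta(\mathbf r,b_\lambda)-\nabla^2b_\lambda=\lambda, \tag{10}$$

with the same boundary conditions as for $c$. This is a convex stationary problem. Its solution is unique, continuous and nondecreasing in $\lambda$, and tends uniformly to 0 and 1 as $\lambda\to-\infty$ and $+\infty$ (see Supplementary Material).

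The basic estimate of this work is the following. For almost every $t$, every $\eta>0$ and every measurable function $\lambda(\mathbf r)$,

$$\int_D\big(\bar\mu(\phi)-\lambda-\omega-\eta\big)_+(b_\lambda-c)_+\le\gamma\int_DM|\nabla\mu|^2,\qquad \gamma=\frac9{M_0\eta^2}+\frac{3P}{4\eta}. \tag{11}$$

Here $v_+=\max(v,0)$, and $b_\lambda$ means $b_{\lambda(\mathbf r)}(\mathbf r)$. Thus, a region can remain underfilled at a potential above $\lambda+\omega$ only at the cost of dissipation. The integral of the right-hand side over all times is at most $\Gamma=\gamma\mathcal E$.

To prove Eq.11, we first take a constant $\lambda$ and put

$$h=\eta/3,\qquad u=(b_\lambda-c)_+,\qquad \chi=\min\{1,(\mu-\lambda-\omega)_+/h\}.$$

Where $u>0$, Eq.9 gives $f(c)-\beta(b_\lambda)\le\omega+ku$. Subtracting Eq.10 from the expression for $\mu$, we obtain there

$$\mu-\lambda-\omega\le\nabla^2(b_\lambda-c)+ku.$$

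We multiply by $\chi^2u$ and integrate by parts. The localization identity $\nabla u\cdot\nabla(\chi^2u)=|\nabla(\chi u)|^2-u^2|\nabla\chi|^2$, familiar for Schrödinger operators,<sup>17</sup> gives

$$\int_D\chi^2u(\mu-\lambda-\omega)\le\int_Du^2|\nabla\chi|^2-\int_D\left[|\nabla(\chi u)|^2-k(\chi u)^2\right].$$

The last integral is nonnegative by Eq.9, and $u\le1$. Consequently,

$$\int_D(\mu-\lambda-\omega-h)_+(b_\lambda-c)_+\le\frac1{h^2}\int_{0<\mu-\lambda-\omega<h}|\nabla\mu|^2. \tag{12}$$

For variable $\lambda$, we round $\lambda(\mathbf r)$ up to the nearest level $nh$ with integer $n$. By monotonicity of $b_\lambda$,

$$(\mu-\lambda-\omega-2h)_+(b_\lambda-c)_+\le\sum_n(\mu-nh-\omega-h)_+(b_{nh}-c)_+.$$

The integration domains on the right of Eq.12 are disjoint for different $n$. Hence the integral of this sum is at most $h^{-2}\int_D|\nabla\mu|^2$. Finally,

$$(\bar\mu-\lambda-\omega-3h)_+\le(\mu-\lambda-\omega-2h)_++\frac{(\bar\mu-\mu)^2}{4h},$$

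and Eq.7 completes the proof of Eq.11.

The argument is invariant under exchange of lithium and vacancies, that is, $c\to1-c$ and $\mu\to-\mu$. Therefore, Eq.11 also holds with the integrand $(\lambda-\bar\mu-\omega-\eta)_+(c-b_\lambda)_+$.

## 4. Space Dependence of the Chemical Potential in Porous Electrodes

The CH equation is of fourth order and has no maximum principle. However, Eq.11 provides an approximate one for $W$.

Let $\lambda$ and $\delta>0$ be constants. Let $Y$ be a continuous function on $I=[s_1,s_2]\subset[0,R]$ such that

$$Y(s')-Y(s)\le\int_{s<\phi<s'}(b_\lambda-c_0),\qquad J(s_1,t)\ge Y(s_1)+\delta,\qquad J(s_2,t)\le Y(s_2) \tag{13}$$

for all $s<s'$ in $I$ and all $0\le t\le t_1$. Then the function $Z(s,t)=W(s,t)+\int_s^{s_2}Y$ satisfies

$$\max_IZ(\cdot,t_1)\le\max_IZ(\cdot,0)+(\lambda+\omega+\eta)t_1+\delta(s_2-s_1)+\Gamma/\delta. \tag{14}$$

The proof adapts the contact-point method of Alexandrov, Bakelman and Pucci in its parabolic form.<sup>18</sup> For $0<p<\delta$, let $m_p(t)$ be the maximum of $Z-p(s-s_1)$ over $I$, and let $s_p(t)$ be the smallest maximizer.

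By Eq.8, $\partial_sZ=J-Y$. The endpoint conditions in Eq.13 show that $s_p$ is an interior point, so $J-Y=p$ there. The maximizer cannot move to the right when the tilt $p$ increases. Thus, for $p<p'$,

$$p'-p=(J-Y)(s_{p'})-(J-Y)(s_p)\le\int_{s_{p'}<\phi<s_p}(b_\lambda-c)_+.$$

This says that the image of the measure $dp$ under $p\mapsto s_p$ is dominated by the image of $(b_\lambda-c)_+d\mathbf r$ under $\phi$. The domination holds on intervals and hence on Borel sets. For every $G\ge0$ we therefore have

$$\int_0^\delta G(s_p)\,dp\le\int_DG(\phi)(b_\lambda-c)_+.$$

By Eq.6, $W$ is absolutely continuous in time in the uniform norm. So $m_p$ is absolutely continuous, and $dm_p/dt=\bar\mu(s_p,t)$ for almost all $t$. Taking $G=(\bar\mu-\lambda-\omega-\eta)_+$ and applying Eq.11, we get

$$\frac1\delta\int_0^\delta[m_p(t_1)-m_p(0)]\,dp\le(\lambda+\omega+\eta)t_1+\frac\Gamma\delta.$$

Since $0\le\max_IZ-m_p\le\delta(s_2-s_1)$, Eq.14 follows.

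## 5. Results and Discussion

Let us first close Eq.8 by the condition of local equilibrium. This gives a 1D second-order model for a potential $\lambda(s,t)$:

$$\partial_t\tilde J=\partial_s\lambda,\qquad \tilde J(s,t)=\int_{\phi<s}\left(b_{\lambda(\phi,t)}-c_0\right),\qquad \tilde J(R,t)=0,\quad \tilde J(s,0)=0. \tag{15}$$

Its solvability is shown in the Supplementary Material. For all $t$ and all $\eta>0$, its deviation from the 3D model obeys

$$\int_0^R(J-\tilde J)^2ds\le2(\omega+\eta)|D|\,t+4\Gamma. \tag{16}$$

Indeed, integration by parts and the two forms of Eq.11 give

$$\frac12\frac d{dt}\int_0^R(J-\tilde J)^2ds=\int_D(\bar\mu-\lambda)(b_\lambda-c)\le(\omega+\eta)|D|+2\gamma\int_DM|\nabla\mu|^2.$$

In the thick-electrode limit we take $\eta=L^{-2/3}$ and $t=O(L^2)$. The mean square of $(J-\tilde J)/|D|$ is then at most $2M_1\omega t/L^2+O(L^{-2/3})$. For $\omega=0$, Eq.15 is thus asymptotically exact, with root-mean-square error $O(L^{-1/3})$.

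The discharge time can be bounded without solving any evolution equation. We fix a level $s_*$ passing through the separator and put $Q(t)=J(s_*,t)$. Let $t_q$ be the first time at which $Q=q>0$. For a capacity profile $K(s)$ we define

$$\Psi[K](q)=\max_{0\le s_1\le s_2\le R}\int_{s_1}^{s_2}\big(q-K(s)\big)\,ds. \tag{17}$$

From now on $\delta=(\Gamma/R)^{1/2}$, so that $\Gamma/\delta=\delta R$. In the thick-electrode limit at fixed $\eta$, we have $\delta=O(1)$ and $\delta R=O(L)$.

For the upper bound we choose any two potentials with $\lambda_c-\lambda_a>2\omega+2\eta$ and put

$$K(s)=\int_{s<\phi<s_*}(b_{\lambda_a}-c_0)\quad(s\le s_*),\qquad K(s)=\int_{s_*<\phi<s}(c_0-b_{\lambda_c})\quad(s\ge s_*). \tag{18}$$

If $q+\delta\le\min\{K(0),K(R)\}$, the amount $q$ is necessarily transferred, and

$$t_q\le\frac{\Psi[K](q)+3\delta R}{\lambda_c-\lambda_a-2\omega-2\eta}. \tag{19}$$

To prove this, suppose that $Q\le q$ up to a time $t_1$. Then Eq.13 holds on $[0,s_*]$ with $Y=q-K$ and $\lambda=\lambda_a$. Eq.14 gives

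$$W(s_*,t_1)\le\max_{s\le s_*}\int_s^{s_*}(q-K)+(\lambda_a+\omega+\eta)t_1+\delta s_*+\delta R.$$

Exchanging lithium with vacancies and reflecting the cell, we obtain for the cathode

$$-W(s_*,t_1)\le\max_{s\ge s_*}\int_{s_*}^s(q-K)+(-\lambda_c+\omega+\eta)t_1+\delta(R-s_*)+\delta R.$$

The sum of these inequalities bounds $t_1$ by the right-hand side of Eq.19.

For the lower bound we choose potentials $\lambda_-<\lambda_+$ that enclose the initial state up to a defect $d\ge0$:

$$\int_{s<\phi<s'}(c_0-b_{\lambda_+})\le d,\qquad \int_{s<\phi<s'}(b_{\lambda_-}-c_0)\le d\qquad\text{for all }s<s'. \tag{20}$$

We also require both integrals over the whole cell to be at most $-\delta$. In the thick-electrode limit this is always possible with $d=0$ and with $\lambda_\pm$ independent of $L$.

For any region $A$, let $Q_A(t)=\int_A(c-c_0)$ be the amount it has absorbed. Then at all times

$$t\ge\frac{\Psi[K_A](Q_A(t))-(6\delta+2d)R}{\lambda_+-\lambda_-+2\omega+2\eta},\qquad K_A(s)=\int_{A\cap\{\phi>s\}}(1-c_0)+\int_{\{\phi<s\}\setminus A}c_0. \tag{21}$$

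The choice $A=\{\phi<s_*\}$ gives $Q_A=Q$, so Eq.19 and Eq.21 enclose $t_q$. The choice $A=\{\text{anode particles}\}$ gives the charge measured in Ref. 3.

To prove Eq.21, we put $N(s)=\int_{\phi<s}(b_{\lambda_+}-c_0)$ and $N^*(s)=\max_{[0,s]}N$. Then $0\le N^*-N\le d$. Since $N(R)\ge\delta$, there is $\alpha\in(0,1]$ for which the function

$$Y=N-(1-\alpha)N^*-\delta$$

vanishes at $s=R$. We have $\alpha N^*(R)\le\delta+d$, whence $|Y|\le\delta+d$. Also $Y(0)=-\delta$ and $N^*$ is nondecreasing, so Eq.13 holds on $[0,R]$ with $\lambda=\lambda_+$. Eq.14 and its vacancy counterpart give

$$(\lambda_--\omega-\eta)t-(3\delta+d)R\le W(s,t)\le(\lambda_++\omega+\eta)t+(3\delta+d)R.$$

On the other hand, $0<c<1$ implies $\partial_sW=J\ge Q_A-K_A$. Integration over the optimal interval in Eq.17 yields Eq.21.

The two bounds merge for coarse particles and strong driving. Let $U_a\le U\le U_e$ everywhere. Let $D_a\subset\{\phi<s_*\}$, $D_c\subset\{\phi>s_*\}$ and $D_e$ be disjoint cores of the three materials, such that $|U-U_i|\le1$ within unit distance of $D_i$. Suppose that, for some $0<\varepsilon<1/2$, the cores fill all but a fraction $\varepsilon$ of the cell and

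$$\int_D|c_0-\mathbf 1_{D_c}|\le\varepsilon|D|,\qquad \int_D|\nabla c_0|^2\le|D|,\qquad C\ln\frac1\varepsilon\le V\le\varepsilon(U_e-U_a). \tag{22}$$

Here and in Eq.23, $C$ is a sufficiently large constant depending only on $T$, $\rho$ and $\max|\Omega|$. The last inequality ensures that the electrolyte stores little lithium. We take $\eta=1$ and let the cell be so thick that $\delta\le\varepsilon|D|$. Then, for $0<q\le\min\{|D_a|,|D_c|\}-4\varepsilon|D|$,

$$\left|\,Vt_q-\int_0^R\big(q-K_0(s)\big)_+ds\,\right|\le C\left(\varepsilon+\frac{\ln(1/\varepsilon)}V\right)R|D|, \tag{23}$$

where $K_0(s)=|D_a\cap\{\phi>s\}|+|D_c\cap\{\phi<s\}|$ is the particle volume between the level $s$ and the separator. The derivation is given in the Supplementary Material. When $q$ is comparable with $|D|$, the integral is of order $R|D|$, so the relative error is small. In this regime a single linear conduction problem determines the whole discharge curve, including that of graded or disordered electrodes.

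It is useful to evaluate these expressions for macroscopically uniform electrodes. By this we mean that in each electrode, up to $o(L)$, the function $S\phi$ is linear in $x$ with slope $1/M^{\rm eff}_{a,c}$, and the capacity profile grows by $S\theta_{a,c}>0$ per unit distance from the separator. We let the separator have resistance $R_s$ and capacity $o(L)$. For $q$ below the capacity of both electrodes,

$$\Psi(q)=R_sq+\frac{q^2}{2S^2}\left(\frac1{M_a^{\rm eff}\theta_a}+\frac1{M_c^{\rm eff}\theta_c}\right)+o(L^2). \tag{24}$$

Each of the profiles $K$, $K_{\{\phi<s_*\}}$ and $K_0$ has its own $\theta_{a,c}$. For $K_0$ they are the volume fractions of the particles. The relation $Vt_q=\Psi(q)$ is then the linear-parabolic law of the reaction-zone model,<sup>4</sup> also known from oxidation kinetics.<sup>19</sup> Here it follows from the 3D CH equation with an error bound. The effective mobility includes transport through both the pores and the touching particles.

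Let us compare these results with the conclusions of Ref. 3. By Eq.S1 below, the volume between two levels is at most $C|s-s'|+C$, with $C$ independent of $L$. Hence $K_A(s)\le K_A(s_*)+C|s-s_*|+C$. For the anode particles, $K_A(s_*)$ is the amount initially present in the anode pores, up to $O(1)$. If the particles absorb more than this amount by a fixed fraction of $|D|$, Eq.21 gives

$$t\ge\text{const}\cdot L^2-O(L).$$

This holds for every microstructure and every fixed overpotential, including the parameters of Ref. 3. The discharge time is therefore not proportional to the thickness, and the mean current density is $O(1/L)$.

For uniform electrodes and a separator of fixed thickness, Eq.19, when applicable, supplies the matching upper bound of order $q^2$. The penetration depth $Q/(S\theta_a)$ then reaches a macroscopic value $\ell$ in a time of order $\ell^2$. Thus, even a sharp front obeys diffusive scaling.

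The linear dependence of current on $V$ reported in Ref. 3 is confirmed in the regime of Eq.23. To leading order the mean current is $q/t_q=V/R_{\rm eff}$, where $R_{\rm eff}=\Psi(q)/q$. For uniform electrodes this is the separator resistance plus half the resistance of the converted layers. The current is nearly constant only while the separator dominates. The cells simulated in Ref. 3 have $L/H<5$, where our remainder terms need not be small. Our results rule out the extrapolation of those curves to thick electrodes, but do not contradict the curves themselves.

The main simulation of Ref. 3 has $V=0.3>2\omega$. The potentials $\lambda_a$ and $\lambda_c$ can therefore be placed between the bulk plateaus of the two electrodes, with the gap required in Eq.19. The capacities of that particular sample would have to be found from Eq.10, which we have not solved numerically. Since $2\omega/V\approx0.7$, the bounds would fix the scaling there, but not the prefactor.

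## 6. Conclusion

In this study, we have derived the discharge law of the whole-cell phase-field model without assumptions on the arrangement of the electrode particles. Transport reduces exactly to one equation in the resistance coordinate. The switching of individual particles does not have to be resolved, because outside the spinodal gap its total effect is bounded by the dissipated free energy.

This gives a 1D model with an explicit error and two-sided bounds on the discharge time. For coarse particles, strong driving and small storage in the electrolyte, the bounds coincide to leading order and prove a reaction-zone law for arbitrary microstructure. In particular, constant overpotential does not produce galvanostatic operation of thick electrodes.

Some limitations remain. The estimates are effective when the thickness greatly exceeds the lateral period of the supercell. When the driving force is comparable with a nonzero spinodal gap, we obtain bounds rather than the exact prefactor. Below the gap we do not guarantee phase conversion. As in Ref. 3, the mobility is independent of concentration, and elastic stresses and a self-consistent electric field are not included.

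# Supplementary Material

**Estimates for the Resistance Coordinate**

Here we prove Eq.7. By scaling we set $H=M_0=1$, and $C$ denotes constants depending only on $M_1$.

Let $e(l)$ be the integral of $M|\nabla\phi|^2$ over $D\cap\{|x-x_0|<l\}$. It equals the difference of the integrals of $\phi M\partial_x\phi$ over the two end faces. Each face carries unit flux, so each such integral is the face mean $\langle\phi\rangle$ plus $\int(\phi-\langle\phi\rangle)M\partial_x\phi$.

The latter term vanishes on a collector. On any other face it is bounded by $C\int_{\rm face}M|\nabla\phi|^2$, by the Poincaré inequality. The two means differ by at most $(2le)^{1/2}$. Hence $e\le2l+Ce'$. Since $e$ is bounded, we can multiply by $\exp(-l/C)$ and integrate over $l>1$. This bounds $e(1)$ by a constant.

The local maximum estimate<sup>20</sup> bounds a solution by its $L^2$ norm on a larger set, with a constant depending only on ellipticity. We apply it to $\phi$ minus its local mean, using odd reflection at the collectors. Thus, the oscillation of $\phi$ on any slab of unit thickness is at most $C$.

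On a slab of thickness $l$, the unit flux and the Cauchy-Schwarz inequality give $\int M|\nabla\phi|^2\ge l/M_1$. By Eq.4, the oscillation of $\phi$ on this slab is at least $l/M_1$. The extrema lie on the end faces, so for any two points

$$|\phi(\mathbf r_1)-\phi(\mathbf r_2)|\ge|x_1-x_2|/M_1-C. \tag{S1}$$

Let us divide $D$ into equal slabs $\Pi$ of thickness between $1/8$ and $1/4$. The union $\Pi^+$ of a slab with its neighbors touches at most one collector. We test the equation for $\phi$ with $(\phi-s_0)\zeta^2v^2$. Here $\zeta(x)$ is a cutoff equal to 1 on $\Pi$ and to 0 outside $\Pi^+$. The constant $s_0$ is a value of $\phi$ on $\Pi^+$, taken on the collector if one is touched. Since $|\phi-s_0|\le C$, we get

$$\int_\Pi v^2M|\nabla\phi|^2\le C\int_{\Pi^+}\left(v^2+|\nabla v|^2\right). \tag{S2}$$

The interval $I=\phi(\Pi)$ has length between $1/(8M_1)$ and $C$. By Eq.S1, the slabs meeting $\{\phi\in I\}$ and their neighbors lie in a slab $\Pi'$ of thickness at most $C$. We subtract from $v$ its mean over $\Pi'$, which does not change $v-\bar v(\phi)$. Then Eq.6, Eq.S2 and the Poincaré inequality give

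$$\sup_I\bar v^2\le C\int_I(\bar v^2+\bar v'^2)\le C\int_{\Pi'}|\nabla v|^2,\qquad \int_\Pi v^2\le C\int_{\Pi'}|\nabla v|^2.$$

The slabs $\Pi'$ have bounded overlap, and summation yields Eq.7.

**Reference States and Solvability of the 1D Model**

Constants close to 0 and 1 are sub- and supersolutions of Eq.10. So a solution exists, and it belongs to $W^{2,p}$ for all finite $p$. For $\lambda<\lambda'$, we test the difference of the two equations with $u=(b_\lambda-b_{\lambda'})_+$. Eq.9 gives $0\le(\lambda-\lambda')\int_Du$, hence $u=0$.

For two solutions with the same $\lambda$, we test with their difference $v$. It follows that $v$ vanishes in the separator and minimizes the nonnegative form $\int(|\nabla v|^2-kv^2)$. Thus $\nabla^2v+kv=0$, and $v\equiv0$ by unique continuation. Uniqueness and elliptic compactness give continuity in $\lambda$. Constant barriers give the limits 0 and 1, uniformly in $L$.

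For $\lambda\in H^1(0,R)$ and $v\in L^2(0,R)$ we define

$$\Xi(\lambda)=\int_D\int_0^{\lambda(\phi)}(b_\sigma-c_0)\,d\sigma\,d\mathbf r,\qquad \mathcal G(v)=\min\{\Xi(\lambda):\lambda'=-v\}.$$

The functional $\Xi$ is convex, differentiable and bounded below. It tends to infinity when a large constant of either sign is added to $\lambda$. Hence the minimum is attained, and $\mathcal G$ is convex and continuous.

The inclusion $\tilde J\in\partial\mathcal G(v)$ means that the minimizer satisfies $\int_D(b_{\lambda(\phi)}-c_0)\psi(\phi)=-\int\tilde J\psi'\,ds$ for all $\psi\in H^1(0,R)$. This is the expression for $\tilde J$ in Eq.15 together with $\tilde J(R)=0$. So Eq.15 is the gradient flow $\partial_t\tilde J\in-\partial\mathcal G^*(\tilde J)$ of the convex conjugate, and $\mathcal G^*(0)=-\inf\Xi$ is finite.

The gradient flow of a convex lower semicontinuous functional in a Hilbert space, started at a point of finite energy, has a unique solution with square-integrable time derivative.<sup>21</sup> This is the regularity used in deriving Eq.16.

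**Limit of Strong Driving**

Here we prove Eq.23, using the reference potential with $k=0$. We choose $\Lambda=C\ln(1/\varepsilon)$ so that $|\beta-U|<\Lambda-7$ for $\varepsilon\le c\le1-\varepsilon$. The constant in Eq.22 is taken so large that $V\ge4(\Lambda+\omega+1)$.

Let $\lambda\ge U_i+\Lambda$ and $\mathbf r_0\in D_i$. We extend $b_\lambda$ periodically in $y,z$ and evenly across the collectors. The function $b_\lambda+|\mathbf r-\mathbf r_0|^2$ attains its minimum over the unit ball around $\mathbf r_0$ at an interior point. There $\nabla^2b_\lambda\ge-6$, so $\beta-U\ge\Lambda-7$ and $b_\lambda>1-\varepsilon$. Hence $b_\lambda(\mathbf r_0)>1-\varepsilon$. In the same way, $b_\lambda<\varepsilon$ on $D_i$ if $\lambda\le U_i-\Lambda$.

We now take

$$\lambda_-=U_a-\Lambda,\qquad \lambda_a=U_a+\Lambda,\qquad \lambda_c=U_c-\Lambda,\qquad \lambda_+=U_c+\Lambda.$$

The corresponding reference states differ in $L^1$ by at most $2\varepsilon|D|$ from $0$, $\mathbf 1_{D_a}$, $\mathbf 1_{D_a}$ and $\mathbf 1_{D_a\cup D_c}$, respectively. Therefore $|K-K_0|\le3\varepsilon|D|$ and $|K_{D_a}-K_0|\le\varepsilon|D|$. The hypotheses of Eq.19 and Eq.21 hold with $d=3\varepsilon|D|$.

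It remains to compare $Q$ with $Q_{D_a}$. Eq.3, Eq.22 and mass conservation give

$$(U_e-U_a-1)\int_{D_e}c\le\int_D(U-U_a)c_0+C|D|\le\left[V+\varepsilon(U_e-U_a)+C\right]|D|.$$

Thus $\int_{D_e}c\le C\varepsilon|D|$, and $Q_{D_a}\ge Q-C\varepsilon|D|$.

A uniform change of $q-K$ by at most $C\varepsilon|D|$ changes $\Psi$ by at most $C\varepsilon R|D|$. Since $K_0$ is nonincreasing up to $s_*$ and nondecreasing afterwards, $\Psi[K_0](q)=\int_0^R(q-K_0)_+ds\le R|D|$. With $\Lambda'=2(\Lambda+\omega+1)$, Eq.19 and Eq.21 become

$$(V-\Lambda')t_q\le\Psi[K_0](q)+C\varepsilon R|D|,\qquad (V+\Lambda')t_q\ge\Psi[K_0](q)-C\varepsilon R|D|.$$

The first inequality gives $t_q\le CR|D|/V$. Substituting this into the terms $\Lambda't_q$, we obtain Eq.23.
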